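# Bose-Einstein condensation of many interacting particles on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the condensate number and the characteristic temperature of $N$ bosons in the Lieb model, for large $N$ and couplings $c\to\infty$. The derivation starts from the many-body Hamiltonian and assumes no mean-field or harmonic-fluid approximation. In units set by the ring, half of the atoms are condensed at $T_c\simeq15.05\,N$ throughout the range $1\ll c\ll N/\ln^2N$, whereas the ideal gas has asymptotically $T_c\le8N$. For stronger repulsion $T_c$ falls along an explicit curve, and it vanishes at $c\simeq(2\pi\ln2)^2N/\ln^2N$.

## I. Introduction

A one-dimensional Bose gas has no phase transition, but a finite sample can hold most of its atoms in one orbital. Repulsion affects this condensate in two opposite ways. It suppresses thermal fluctuations of the density, and it creates quantum fluctuations of the phase. The temperature at which the condensate appears reflects the competition between the two effects.

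Cirone, Góral, Rzążewski and Wilkens [1] studied this question exactly for two atoms, in a trap and in the Lieb model [2]. They computed the occupation statistics of the dominant natural orbital and defined a characteristic temperature by a crossing of probabilities. On the ring this temperature has a maximum as a function of the coupling $c$ when the total momentum is fixed to zero. It mostly decreases when the momentum is free.

For many atoms the accepted picture is the harmonic fluid [3]. It predicts a quasi-condensate with a diffusing phase [4], thermally populated winding numbers [5], and the distribution of the zero-momentum occupation [6]. These predictions assume that the field may be replaced by the exponential of a Gaussian phase. Monte Carlo calculations provide condensate statistics for moderate atom numbers [7]. Rigorous results include condensation in weakly interacting ground states [8]. At temperatures of order $N$, a classical field theory has been derived in the mean-field regime $c\sim1/N$ [9], recently also in the canonical ensemble [10]. In that regime the healing length is comparable to the size of the system and there is no quantum depletion.

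Here we treat temperatures of order $N$ and all couplings $c\to\infty$. The ring then contains a diverging number of healing lengths, and thermal and quantum depletion may both be of order one. The limiting formulas agree with the harmonic-fluid prediction. What is new, to our knowledge, is their proof from the Hamiltonian, together with the resulting curve $T_c(c)$. The central step is to cut the ring into two rings at a small cost in energy. Landau's criterion for one of the pieces then identifies the phase of the field with the integrated current.

Section II contains the definitions and states the limit law. Section III collects estimates for the Lieb model, and section IV identifies the phase operator. The statistics of the condensate is computed in section V and the critical temperature in section VI. Section VII concludes.

## II. The condensate

We use the units of [1], in which the circumference, $\hbar^2/2m$ and $k_B$ equal one. The Hamiltonian is

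$$H=K+V,\qquad K=-\sum_i\partial_i^2,\qquad V=2c\sum_{i<j}\delta(x_i-x_j),\tag{1}$$

with ground-state energy $E_0\le cN^2$. The ensemble is canonical, with $T>0$ and unrestricted total momentum $P$.

The single-particle density matrix $\varrho^{(1)}$, normalized to unit trace, is translation invariant and has a nonnegative kernel. Its dominant orbital is therefore the constant function, whose occupation operator we call $n_0$. For two atoms $\langle n_0\rangle=1+P_2-P_0$, where $P_j$ is the probability that $n_0=j$. The crossing $P_2=P_0$ of [1] thus extends to any $N$ as

$$T_c=\sup\{T>0:\ \langle n_0\rangle\ge N/2\},\tag{2}$$

with $T_c=0$ if the set is empty.

Let $s=\sqrt{cN}$ be the inverse healing length and $n=N/s$ the number of atoms per healing length. Unless stated otherwise we take the limit

$$N\to\infty,\qquad c\to\infty,\qquad T/N\to\tau<\infty,\qquad \sqrt{c/N}\,\ln N\to a<\infty .\tag{3}$$

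Then $s\to\infty$ and $n\to\infty$. For example, $c=N^\epsilon$ with $0<\epsilon<1$ gives $a=0$.

Define the random phase

$$\theta(x)=2\pi wx+\sqrt{\tau/2}\,\mathcal B(x),\qquad \mathrm{Prob}(w)\propto e^{-4\pi^2w^2/\tau}.\tag{4}$$

Here $\mathcal B$ is a standard Brownian bridge on $[0,1]$ and $w$ is an independent integer, equal to zero if $\tau=0$. **We shall prove that, in distribution and in all moments,**

$$\frac{n_0}{N}\longrightarrow e^{-a/2\pi}\left|\int_0^1e^{i\theta(x)}dx\right|^2,\tag{5}$$

**and that for $x\ne y$**

$$\varrho^{(1)}(x,y)\longrightarrow e^{-a/2\pi}\,\mathbb E\,e^{i[\theta(y)-\theta(x)]}.\tag{6}$$

Mixed states are represented by vectors with an auxiliary index, and energies are understood as quadratic forms. Between vectors, $\approx$ means that the norm of the difference tends to zero. Constants $C$ do not depend on $N$. We write

$$\rho(g)=\sum_jg(x_j),\qquad J(u)=-\frac i2\sum_j\{u(x_j),\partial_j\}$$

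for the smeared density and current. The atom number, kinetic energy and interaction energy in a region $W$ are $N_W$, $K_W$ and $V_W$.

## III. The Lieb model

### A. Excitation energies

In this subsection the ring has any length $L$, and the wave function gains a factor $e^{i\alpha}$ when an atom goes around it. We use the following standard facts [2,11]. For real $\kappa_1\le\dots\le\kappa_N$, the equations

$$k_j=\kappa_j+\frac1L\sum_{l\ne j}A(k_j-k_l),\qquad A(k)=2\arctan\frac ck,\tag{7}$$

have a unique solution $k_1<\dots<k_N$, which is smooth in $\kappa$. The choices $\kappa_j=(2\pi\nu_j+\alpha)/L$ with integers $\nu_1\le\dots\le\nu_N$ give a complete set of eigenstates. They have $E=\sum k_j^2$ and $P=\sum k_j=\sum\kappa_j$. The untwisted ground state has $\kappa=0$, roots $k^0$ and energy $E_0$.

We need a bound of Landau's type at finite $N$. The lowest states at given momentum are discussed in [2,12]; the following direct argument suffices here.

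Replace $\kappa$ by $t\kappa$ and differentiate (7). This gives $(1+\Delta)\dot k=\kappa$, where

$$(\Delta y)_j=\sum_l\gamma_{jl}(y_j-y_l),\qquad \gamma_{jl}=\frac{2c/L}{c^2+(k_j-k_l)^2}.$$

On the differences $y_{j+1}-y_j$, the operator $\Delta$ induces a matrix $\Delta'$ with off-diagonal entries

$$\Delta'_{jm}=\sum_{l\le m}(\gamma_{j+1,l}-\gamma_{jl})\quad(m<j),\qquad \Delta'_{jm}=\sum_{l>m}(\gamma_{jl}-\gamma_{j+1,l})\quad(m>j).$$

These are nonpositive, because $\gamma_{jl}$ decreases with distance. The eigenvalues of $\Delta'$ are among those of $\Delta\ge0$. Hence $(1+\Delta')^{-1}=\int_0^\infty e^{-t(1+\Delta')}dt$ has nonnegative entries. It follows that $k_j-k_j^0$ is nondecreasing in $j$.

Multiplying (7) by $k_j$ and summing gives

$$E=k\cdot\kappa+\frac1L\sum_{j>l}(k_j-k_l)A(k_j-k_l).$$

The function $kA(k)$ increases for $k>0$, so the last term is at least $E_0$. Chebyshev's sum inequality gives $(k-k^0)\cdot\kappa\ge P^2/N$. Therefore

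$$E-E_0\ge\frac{P^2}{N}+\frac{2\pi}{L}\sum_{m=1}^{N-1}(\nu_{m+1}-\nu_m)\Lambda_m,\qquad\Lambda_m=\sum_{j>m}k_j^0 .\tag{8}$$

By (7), $\Lambda_m=L^{-1}\sum_{j>m\ge l}A(k_j^0-k_l^0)$. The mean of $k_j^0-k_l^0$ over these pairs is $y=N\Lambda_m/[m(N-m)]$. Convexity of $A$ gives $y\ge(N/L)A(y)$, which implies

$$\Lambda_m\ge\frac{\tilde s}2\min(m,N-m),\qquad\tilde s=\min\left(\sqrt{cN/L},\,N/L\right).\tag{9}$$

Let $M$ be the distance of $\sum\nu_j$ from $N\mathbb Z$. Then $M\le\sum_m(\nu_{m+1}-\nu_m)\min(m,N-m)$. The sequence $\Lambda_m$ is concave, symmetric about $N/2$, and vanishes at $m=0$. By subadditivity,

$$E-E_0\ge\frac{2\pi}L\Lambda_M\ge\frac{\tilde s}2\,\mathrm{dist}\left(P-\frac{N\alpha}L,\ \frac{2\pi N}L\mathbb Z\right).\tag{10}$$

From now on $L=1$ and $\alpha=0$ unless the ring has been cut.

For $c/N\to0$ we also need the sharp constant. It follows from the known semicircle law for $k^0/s$ [2,13], which we verify in the present limit. The empirical law of $k_j^0/s$ has second moment at most one. If a fraction $p$ of the roots lies in an interval of length $\epsilon s$, choose $m$ in the middle of this group. Then

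$$Ns\ge\Lambda_m\ge(1-o(1))\,p^2Ns/2\epsilon ,$$

so no limiting law has an atom. Now multiply (7) by $(z-k_j^0/s)^{-1}/Ns$ and sum. We have $kA(k)/c\le2$, and this ratio tends to 2 when $|k|\ge\epsilon s$. Every limiting Stieltjes transform therefore obeys $z\mathcal G-1=\mathcal G^2$, which is the semicircle on $[-2,2]$. Consequently

$$\Lambda_M\ge(2-o(1))\,sM\qquad\text{for }M=o(N).\tag{11}$$

### B. Thermal energy and winding

Fix the differences $\nu_{m+1}-\nu_m$. This fixes $E-P^2/N$ and leaves $P=2\pi Nw+P'$, with $w$ an arbitrary integer and $|P'|\le\pi N$ fixed. Summing the geometric series in (8) and using (9), we find for $T=O(N)$ and any $c>0$

$$\left\langle e^{(H-E_0)/2T}\right\rangle\le\mathrm{Tr}\,e^{-(H-E_0)/2T}\le Ce^{CT/\tilde s}.\tag{12}$$

In the limit (3), Jensen's inequality gives

$$\langle H\rangle-E_0\le C(N+N^2/s)=o(Ns).\tag{13}$$

The last equality is where $c\to\infty$ is essential.

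By (10) and (13), $P'/N\to0$ in probability. At fixed differences the weight of $w$ is $\exp[-(N/T)(2\pi w+P'/N)^2]$. Thus $P/N$ converges in distribution to the variable $2\pi w$ of (4), and $\langle P^2\rangle=O(N^2)$.

### C. Local structure

Consider one ring, or two rings of total length one, with any twists. Divide the system into Neumann cells of lengths $\ell$, with $1/N\ll\ell\ll1/s$.

In a cell containing $r$ atoms, the inequality $|f(x)|^2\ge\|f\|^2/\ell-2\|f\|\|f'\|$ gives

$$\langle\delta(x_1-x_2)\rangle\ge1/\ell-2(\langle K\rangle/r)^{1/2}.$$

For any $0\le c'\le c$ it follows that

$$K/2+V\ge c'r(r-1)/\ell-2c'^2r(r-1)^2 .$$

Put $\bar r=N\ell$ and $c'=c\min(1,4\bar r/r)$. The right side is then at least $(1-8s^2\ell^2)(c/\ell)(r-1)\min(r,4\bar r)$. With $d=r/\bar r-1$,

$$(r-1)\min(r,4\bar r)\ge2\bar rr-\bar r^2-r+\bar r^2\min(d^2,|d|).$$

Summing over the cells, we conclude that every state with $\langle H\rangle\le Ns^2(1+o(1))$ satisfies

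$$\langle K\rangle=o(Ns^2),\qquad\sum_{\rm cells}\ell\,\langle|d|\rangle\to0 .\tag{14}$$

We call a sequence of states *regular* if, for every fixed $R>0$ and uniformly over intervals $W$ of length $R/s$,

$$\langle K_W\rangle=o(Ns),\qquad\langle V_W\rangle=O(Ns),\qquad\langle|N_W-Rn|\rangle=o(n).\tag{15}$$

A state with $\langle H\rangle\le Ns^2(1+o(1))$ is regular if it is invariant under translations of each ring. In particular the thermal state is regular. Replacing a function $h$ by its cell averages also gives, in the thermal state,

$$\left\langle\left|\rho(h)-N\!\int h\right|\right\rangle\le o(1)\,N\left(\|h\|_1+\|h'\|_1/s\right).\tag{16}$$

### D. Flows

For real $u$, the unitary $e^{iJ(u)}$ replaces each one-particle function $f$ by $\sqrt{\phi'}\,f\circ\phi$. Here $\phi$ is the time-one map of $\dot x=u(x)$. With $D=\phi'\circ\phi^{-1}$, the energy of $e^{iJ(u)}\Phi$ is

$$\sum_i\left\|\left[D(x_i)\partial_i+\tfrac12D'(x_i)\right]\Phi\right\|^2+2c\sum_{i<j}\langle\Phi,D(x_i)\delta(x_i-x_j)\Phi\rangle .\tag{17}$$

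By *windows* we mean intervals of length $O(1/s)$ around finitely many fixed points. We enlarge them by fixed factors when necessary. A real field $u$ is *admissible* if $|u^{(j)}|\le C_js^j/N$ for $j\ge0$ and $u'=0$ outside the windows.

An admissible flow moves points by $O(1/N)$. It has $D-1=O(s/N)$ and $D'=O(s^2/N)$, and both vanish outside the windows. By (17) it preserves regularity and changes the energy of a regular state by $O(s^2)=o(Ns)$. It also preserves the weaker pair of bounds $\langle N_W\rangle=O(n)$, $\langle K_W\rangle=o(Ns)$ on the windows.

Let $\Phi$ and $\Phi'$ obey this pair of bounds, and let $v=O(1/N)$ be supported in the windows. Since $nNs=N^2$, the Schwarz inequality gives

$$|\langle\Phi',J(v)\Phi\rangle|\le\frac CN\left(\langle N_W\rangle_{\Phi'}^{1/2}\langle K_W\rangle_{\Phi}^{1/2}+\langle K_W\rangle_{\Phi'}^{1/2}\langle N_W\rangle_{\Phi}^{1/2}\right)\to0.\tag{18}$$

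Now evolve such a vector with two admissible fields, possibly time dependent, which agree outside the windows. The derivative of the overlap of the two evolved vectors is bounded by (18). Hence *the two flows give the same vector up to $o(1)$*. We call this the window rule.

### E. Sum rules

Let $|i\rangle$ be common eigenstates of $H$ and $P$, with Gibbs weights $p_i$, and put $\omega_{li}=E_l-E_i$. For $0\neq q\in2\pi\mathbb Z$ write $\rho_q=\rho(e^{iqx})$ and $J_q=J(e^{iqx})$. Then $[H,\rho_q]=2qJ_q$. The function

$$\Theta(\omega)=\omega\coth(\omega/2T)$$

satisfies $2T\le\Theta\le2T+|\omega|$ and $p_i-p_l=(p_i+p_l)\,\omega_{li}/\Theta(\omega_{li})$.

As in the inequalities of Falk and Bruch [14], we use moments of the spectral measure

$$\mu_q=\frac2N\sum_{i,l}\frac{(p_i+p_l)\,|(J_q)_{li}|^2}{\Theta(\omega_{li})}\,\delta_{\omega_{li}} .\tag{19}$$

The $f$-sum rule $[\rho_q^\dagger,[H,\rho_q]]=2Nq^2$ shows that $\mu_q$ has unit mass.

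For $u=\sqrt2\cos qx$ we have $\frac N2\int\omega^2d\mu_q=\langle[J(u),[H,J(u)]]\rangle$. This is the second derivative at $t=0$ of (17) for the field $tu$. The differentiation is legitimate because the flow preserves the sectors in which the eigenfunctions are smooth. Translation invariance and the expansions

$$\int D=1+t^2q^2+\dots,\qquad\int D^2=1+3t^2q^2+\dots,\qquad\int D'^2=t^2q^4+\dots$$

give $\int\omega^2d\mu_q=q^2\langle12K+4V\rangle/N+q^4$. By (13) and (14), uniformly in $q$,

$$\int\Theta\,d\mu_q\le2T+(2+o(1))\,s|q|+q^2 .\tag{20}$$

The other moment we need is $b_q=\int d\mu_q/\Theta$. For every $c$ and $T$,

$$b_q\le\frac1{2T},\qquad b_q\le\frac{\langle\rho_q^\dagger\rho_q\rangle}{Nq^2}.\tag{21}$$

Suppose that $T=O(N)$, $\tilde s\ge N/(C\ln N)$ and $\ln^4N\le|q|\le N$. By (12), the states with $E_i-E_0>N\ln^2N$ have total weight smaller than any inverse power of $N$. Since $\|\rho_q\|\le N$, they are negligible in (21).

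The remaining states have $|P'|\le C\ln^3N$ by (10). Applying (10) at momentum $P\pm q$ shows that all their transitions under $\rho_{\pm q}$ have $\omega_{li}\ge\omega_{\min}=(\frac12-o(1))\tilde s|q|$. If $c/N\to0$ and $|q|\le2s$, equation (11) improves this to $\omega_{\min}=(2-o(1))s|q|$. The $f$-sum rule in the state $|i\rangle$ then gives $\|\rho_q|i\rangle\|^2\le Nq^2/\omega_{\min}$. Under the stated conditions we obtain

$$b_q\le\frac C{\tilde s|q|},\qquad\text{and}\qquad b_q\le\frac{1+o(1)}{2s|q|}\quad\text{if }c/N\to0,\ |q|\le2s .\tag{22}$$

## IV. The phase operator

Fix $x\ne y$. Let $I_1=[x,x+1/s]$, $I_2=[y,y+1/s]$ and $I=I_1\cup I_2$. In terms of the Bose field put $\psi_1(t)=\psi(x+t)$ and $\psi_2(t)=\psi(y+t)$. With a smooth bump $\chi\ge0$ of unit integral, supported in $(0,1)$, define

$$Z_{xy}=\frac1n\int_0^{1/s}\chi(st)\,\psi_1^\dagger(t)\psi_2(t)\,dt,\qquad U_{xy}=e^{iJ(u_{xy})}.\tag{23}$$

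The admissible field $u_{xy}$ vanishes on $I$ and on the arc from $y$ to $x$. It equals $1/N$ on the arc from $x$ to $y$, outside the windows at the two ends. We drop the indices $x,y$ in this section.

We shall show the following. *If a normalized regular $\Phi$ satisfies $\langle H\rangle-E_0=o(Ns)$ and $\|J(u)\Phi\|=O(1)$, then*

$$(1+N_I/n)^{-1/2}(Z-U)\Phi\approx0 .\tag{24}$$

Subsections A and B do not use the bound on $J(u)$. They also apply to two rings, with $I_1$ on one and $I_2$ on the other. In either geometry, *excess energy* means $\langle\Phi,(H-E_*)\Phi\rangle$, where $E_*$ is the lowest energy of $N$ atoms in that geometry.

### A. Rotations of two intervals

We first bound the number of atoms in $I$. Choose $0\le\chi_1\le1$ equal to one on $I$, supported in windows of total length $4/s$, and with $|\chi_1'|\le Cs$. Take smooth $f_1,f_2$ with $f_1^2+f_2^2=1$, where $f_1=1$ on $[0,5]$ and $f_1=0$ beyond 6. Put $\Phi_1=f_1(\rho(\chi_1)/n)\Phi$.

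The IMS localization error is $O(s^2/n)$, and the part cut away has nonnegative excess energy. So $\Phi_1$ has excess energy $o(Ns)$ and retains the bounds (15). It has $N_I\le6n$, and (15) gives

$$(1+N_I/n)^{1/2}(\Phi-\Phi_1)\approx0 .\tag{25}$$

Next rotate the pair $\vec\psi=(\psi_1,\psi_2)$ by a unitary $2\times2$ matrix $\mathcal R(t)$. Suppose that a constant matrix $B$ with $\|B\|\le1$ satisfies

$$|(\mathcal R-1)v|+|\mathcal R'v|/s\le C|Bv|\qquad\text{for all }v\in\mathbb C^2,$$

and let $N_B=\int(B\vec\psi)^\dagger B\vec\psi\,dt$. Consider a vector with $N_I\le6n$ and $\langle K_I\rangle=O(Ns)$. Its kinetic energy changes by at most

$$Cs\langle N_B\rangle^{1/2}\langle K_I\rangle^{1/2}+Cs^2\langle N_B\rangle .$$

For the interaction, apply $\psi_i(t)\psi_j(t')$ to the vector and call the result $\Psi_{ij}(t,t')$. On the square $[0,1/s]^2$,

$$\|\Psi\|^2\le Cn^2,\qquad\|\partial_t\Psi\|^2\le Cn^2s^2,\qquad\|(B\otimes1)\Psi\|^2\le Cn\langle N_B\rangle .$$

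We apply the trace inequality $\int|\Psi(t,t)|^2dt\le s\|\Psi\|^2+2\|\Psi\|\|\partial_t\Psi\|$ to $\Psi$ and to $(B\otimes1)\Psi$. The two diagonal integrals are at most $Cn^2s$ and $Cn^2s(\langle N_B\rangle/n)^{1/2}$.

The interaction energy in $I$ is $c\sum_i\int|\Psi_{ii}(t,t)|^2dt$. By Bose symmetry, the rotation changes $\Psi(t,t)$ by at most $C|(B\otimes1)\Psi(t,t)|$. Since $cn^2s=Ns$, we obtain

$$|\Delta\langle K_I\rangle|+|\Delta\langle V_I\rangle|\le CNs\,(\langle N_B\rangle/n)^{1/4}.\tag{26}$$

The matrices $\mathcal R$ and $B$ may depend on the auxiliary index.

### B. Measuring the relative phase

Write $Z=X+iY$ with Hermitian $X,Y$. Let $\Omega_0$ be an $L^2$-normalized function whose Fourier transform is smooth and supported in $[-1,1]$. Put $\Omega(\xi)=n^{1/4}\Omega_0(\sqrt n\,\xi)$. The formula

$$(\mathcal M\Phi_1)(z)=\Omega(X-\mathrm{Re}\,z)\,\Omega(Y-\mathrm{Im}\,z)\,\Phi_1,\qquad z\in\mathbb C,$$

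defines an isometry $\mathcal M$, with $z$ as a new auxiliary index. It conserves $N_{I}$. Let $\Phi_2=\mathcal M\Phi_1$.

By Plancherel's formula, the expectation of any atomic observable in $\Phi_2$ is an average over the vectors $e^{i\lambda X}e^{i\lambda'Y}\Phi_1$ with $|\lambda|,|\lambda'|\le\sqrt n$. Both factors are rotations of the kind just considered, with $B=n^{-1/2}$. By (26), $\Phi_2$ has excess energy $o(Ns)$, and on the windows $\langle K_W\rangle=o(Ns)$ and $\langle N_W\rangle=O(n)$.

On the subspace $N_I\le6n$ we have $\|[X,Y]\|=O(1/n)$. A commutator of $X$ or $Y$ with either exponential is therefore $O(n^{-1/2})$. This is also the width of $\Omega$. Hence, in operator norm on that subspace,

$$\mathcal MZ-z\mathcal M,\qquad\mathcal MZ^\dagger-\bar z\mathcal M,\qquad Z\mathcal M-z\mathcal M\qquad\text{are }O(n^{-1/2}).\tag{27}$$

Let $e_1,e_2$ annihilate the normalized constant orbitals of $I_1,I_2$. The number $N_\perp$ of other atoms in $I$ obeys $N_\perp\le K_I/\pi^2s^2$. Its mean is thus $o(n)$ in both $\Phi_1$ and $\Phi_2$.

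Put $Z_0=e_1^\dagger e_2/n$. Every term of $Z-Z_0$ involves a nonconstant orbital. On vectors with $N_I\le6n$, the squared norm of the action of $Z-Z_0$, or of its adjoint, is therefore at most $C\langle N_\perp+1\rangle/n$. Moreover $Z_0$ commutes with $N_\perp$. By (15),

$$Z^\dagger Z\Phi_1\approx Z_0^\dagger Z_0\Phi_1=n^{-2}(e_1^\dagger e_1+1)\,e_2^\dagger e_2\,\Phi_1\approx\Phi_1 .$$

Apply $(1+|z|)^{-1}\mathcal M$ and use (27). The result is $(|z|-1)\Phi_2\approx0$. With $\alpha=\arg z$ we arrive at

$$\mathcal MZ\Phi_1\approx e^{i\alpha}\Phi_2\approx Z\Phi_2\approx Z_0\Phi_2 .\tag{28}$$

Let $\Pi$ project on $(1,e^{i\alpha})/\sqrt2$ and take $B=1-\Pi$. Then

$$\frac{N_B}n\le\frac{N_I}{2n}-\mathrm{Re}\,(e^{-i\alpha}Z_0)+\frac{N_\perp}n .$$

By (28), $\langle N_B\rangle=o(n)$ in $\Phi_2$. Once $\alpha$ is known, almost all atoms in $I$ occupy the same superposition of the two intervals.

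### C. Cutting the ring

Apply to $\Phi_2$ the rotation

$$\mathcal R(t)=\Pi+e^{i\pi st}(1-\Pi),\qquad\mathcal R(0)=1,\qquad\mathcal R(1/s)=\begin{pmatrix}0&e^{-i\alpha}\\e^{i\alpha}&0\end{pmatrix},$$

and call the result $\Phi_3$. This operation interchanges the connections at the right ends of $I_1$ and $I_2$, and it maps finite-energy states of one geometry to those of the other.

Starting from one ring, it produces two rings. The first is the arc from $x+1/s$ to $y+1/s$, of length $L_1$ and with twist $\alpha$. The second has twist $-\alpha$. Starting from two untwisted rings, it produces one ring with opposite phase jumps at two points, which a gauge transformation removes. By (26) the energy changes by $o(Ns)$ in both cases, and the bounds on $N_W$ and $K_W$ persist.

We first use the operation to join two rings. Let $E_{00}$ be the lowest energy of $N$ atoms on two untwisted rings of lengths $L_1$ and $1-L_1$. If $E_{00}<E_0$, a minimizing product of ground states is regular by (14). Subsections A and B, followed by the rotation, turn it into a one-ring state of energy $E_{00}+o(Ns)$. In every case, therefore,

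$$E_{00}\ge E_0-o(Ns).\tag{29}$$

Now return to the one-ring vector $\Phi$ of (24) and the corresponding $\Phi_3$. Let $N_1$ and $P_1$ be the atom number and momentum of the first ring. By (29), the energy of $\Phi_3$ exceeds $E_{00}$ by at most $o(Ns)$. By (14), $N_1/NL_1\to1$ in probability. Applying (10) to both rings shows that the distance of $P_1L_1/N_1-\alpha$ from $2\pi\mathbb Z$ tends to zero in probability. Thus

$$e^{iP_1L_1/N_1}\Phi_3\approx e^{i\alpha}\Phi_3 .\tag{30}$$

On the two rings, the fields generating $P_1/N$ and $J(u)$ agree outside the windows. The window rule gives, for each fixed $\lambda$,

$$e^{i\lambda P_1/N}\Phi_3\approx e^{i\lambda J(u)}\Phi_3 .\tag{31}$$

Because $u$ vanishes on $I$, the operator $J(u)$ commutes exactly with $\mathcal M$ and with the rotation. Its distribution in $\Phi_3$ is therefore its distribution in $\Phi_1\approx\Phi$, which is tight by assumption. By (31) and Lévy's continuity theorem, $P_1/N$ is tight as well. We may thus replace $L_1/N_1$ by $1/N$ in (30), and obtain $U\Phi_3\approx e^{i\alpha}\Phi_3$.

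Undoing the rotation and using (28),

$$\mathcal MU\Phi_1\approx e^{i\alpha}\Phi_2\approx\mathcal MZ\Phi_1 .$$

Since $\mathcal M$ is an isometry, $U\Phi_1\approx Z\Phi_1$. Finally, $Z$ commutes with $N_I$ and has norm at most $CN_I/n$ in each of its sectors. Equation (25) then yields (24).

## V. Statistics of the condensate

### A. Reduction to currents

For admissible $u$ write $u=\bar u+u_\perp$, with $u_\perp=\sum_{q\ne0}\hat u_qe^{iqx}$. Then $\bar u=O(1/N)$ and

$$|\hat u_q|\le\frac C{N|q|(1+|q|/s)} .\tag{32}$$

Equations (19) and (20) give, in the thermal state $\Phi_T$,

$$\langle J(u)^2\rangle=\bar u^2\langle P^2\rangle+\frac N4\sum_{q\neq0}|\hat u_q|^2\int\Theta\,d\mu_q=O(1).$$

Consider $\Phi=U_{x_1y_1}\cdots U_{x_my_m}\Phi_T$, with all the points distinct. By section III D it is regular and has excess energy $o(Ns)$. Conjugation by these flows turns $J(u_{xy})$ into the current of another admissible field, so $\|J(u_{xy})\Phi\|=O(1)$. Hence (24) applies to $\Phi$ for almost every $(x,y)$.

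By (23), $n_0/N=\iint Z_{xy}\,dx\,dy$ exactly. When $x$ and $y$ are too close for the construction of $u_{xy}$, set $U_{xy}=1$. The norm of the left side of (24) is bounded uniformly in $x,y$ by (15). Also $\iint(1+N_I/n)\,dx\,dy\le3$. The Schwarz inequality and dominated convergence give

$$(n_0/N)\,\Phi\approx\iint U_{xy}\Phi\,dx\,dy .$$

Since $\|n_0/N\|\le1$, induction on $m$ yields

$$\langle(n_0/N)^m\rangle=\int\langle U_{x_1y_1}\cdots U_{x_my_m}\rangle\prod_jdx_j\,dy_j+o(1).\tag{33}$$

Fix distinct points and put $u=\sum_ju_{x_jy_j}$. By the window rule, the integrand of (33) is $\langle S_1\rangle+o(1)$, where

$$S_t=e^{i\bar uP}e^{itJ(u_\perp)},\qquad0\le t\le1 .$$

### B. Distribution of the current

We derive a differential equation for $\langle S_t\rangle$, in the manner of Stein's method [15].

If $a=0$, set $\zeta=0$. If $a>0$, set $\zeta(q)=\sum_j\zeta_0(q/2^j)$, summed over $2\ln^4N\le2^j\le s$. Here $\zeta_0\ge0$ is smooth, even, supported in $\frac12\le|q|\le2$, and generates a dyadic partition of unity. Define

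$$\Theta_q=2T+2s|q|\zeta(q),\qquad g(x)=\sum_{q\ne0}\frac{\Theta_q\hat u_q}{2q}e^{iqx}.$$

The relations of section III E give the exact identity

$$\langle\{S_t,J(u_\perp)\}\rangle-\langle[S_t,\rho(g)]\rangle=\sum_{i,l}(p_i+p_l)(S_t)_{il}\sum_{q\neq0}\hat u_q(J_q)_{li}\left(1-\frac{\Theta_q}{\Theta(\omega_{li})}\right).$$

Different $q$ connect different pairs of states, and $S_t$ is unitary. The squared modulus of the right side is therefore at most

$$N\sum_{q\neq0}|\hat u_q|^2\left[\int\Theta\,d\mu_q-2\Theta_q+\Theta_q^2b_q\right].\tag{34}$$

On the support of $\zeta$ we have $T=o(s|q|)$. By (20)–(22), the bracket is at most $C(s|q|+q^2)$ for every $q$, and at most $o(1)s|q|+q^2$ where $\zeta=1$. With (32), the sum (34) is bounded by

$$C\frac sN\ln N\quad(a=0),\qquad o(1)\frac sN\ln N+C\frac sN\ln\ln N\quad(a>0).$$

It tends to zero in both cases.

We next evaluate the two terms on the left of the identity. Conjugating $J(u_\perp)$ by $e^{i\bar uP}$ changes its field only in the windows. By (18), the anticommutator is $2\langle S_tJ(u_\perp)\rangle+o(1)$.

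For the commutator, $[S_t,\rho(g)]=\rho(h)S_t$ with $h=g\circ\phi-g$, where $\phi$ is the map implemented by $S_t$. The thermal part of $g'$ is $iTu_\perp$. Each dyadic part of $g'$ is $s$ times the convolution of $u'$ with a kernel whose multiplier is $\mathrm{sgn}(q)\zeta_0(q/2^j)$. By Poisson summation, this kernel has $L^1$ norm $O(1)$ and its derivative has $L^1$ norm $O(2^j)$. Since $\|u'\|_1=O(1/N)$,

$$\|g'\|_1\le C\left(1+\frac sN\ln N\right)=O(1),\qquad\|g''\|_1\le C\left(1+\frac{s^2}N\right)=O(s).$$

We also have $\phi(x)-x=O(1/N)$ and $\phi'-1=O(s/N)$. It follows that $N\|h\|_1+N\|h'\|_1/s=O(1)$.

Let $Q=\rho(h)-N\int h$. Equation (16) gives $\langle|Q|\rangle\to0$. Uniformity of the mean density gives $\langle S_t^\dagger|Q|S_t\rangle=O(1)$. By the Schwarz inequality, $\langle QS_t\rangle\to0$.

Differentiating $\int g\circ\phi$ along the flow, we find

$$N\int h=tN\int u_\perp g'+O(s/N)=2it\sigma^2+o(1),\qquad\sigma^2=\frac N4\sum_{q\neq0}\Theta_q|\hat u_q|^2 .$$

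Altogether, uniformly for $0\le t\le1$,

$$\frac d{dt}\langle S_t\rangle=i\langle S_tJ(u_\perp)\rangle=-t\sigma^2\langle S_t\rangle+o(1),$$

and hence

$$\langle S_1\rangle=e^{-\sigma^2/2}\langle e^{i\bar uP}\rangle+o(1).\tag{35}$$

It remains to evaluate $\sigma^2$. The function $Nu$ tends in $L^2$ to the sum $\eta$ of the indicators of the $m$ arcs. The thermal part of $\sigma^2$ therefore tends to

$$\frac\tau2\left[\int\eta^2-\Big(\int\eta\Big)^2\right].$$

This is the variance of $\sqrt{\tau/2}\int\eta\,d\mathcal B$.

For the quantum part we use

$$iqN\hat u_q=\sum_j(e^{-iqx_j}-e^{-iqy_j})+O(|q|/s).$$

In the squared modulus, the cross terms give bounded sums against $\zeta(q)/|q|$, by summation by parts. The $2m$ diagonal terms contribute to $\sigma^2$

$$\frac s{2N}\,2m\sum_{q\ne0}\frac{\zeta(q)}{|q|}\longrightarrow\frac{ma}\pi .$$

Finally, section III B gives $\langle e^{i\bar uP}\rangle\to\mathbb E\,e^{2\pi iw\int\eta}$. Equation (35) becomes

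$$\langle U_{x_1y_1}\cdots U_{x_my_m}\rangle\longrightarrow e^{-ma/2\pi}\,\mathbb E\prod_{j=1}^me^{i[\theta(y_j)-\theta(x_j)]}.\tag{36}$$

Inserting (36) in (33) gives the moments of (5). All variables lie in $[0,1]$, so their moments determine the distribution, and (5) is proved. Translation invariance gives $\langle Z_{xy}\rangle=\varrho^{(1)}(x,y)$, so (24) and the case $m=1$ of (36) prove (6).

## VI. The critical temperature

### A. $T_c$ for the interacting gas

By (5), the mean condensate fraction tends to $e^{-a/2\pi}F(\tau)$, where

$$F(\tau)=\int_0^1e^{-\tau x(1-x)/4}\,\mathbb E\cos(2\pi wx)\,dx=\frac8\tau\,\frac{\sum_{j\in\mathbb Z}e^{-\tau j^2/4}/(1-4j^2)}{\sum_{j\in\mathbb Z}e^{-\tau j^2/4}} .\tag{37}$$

The second form follows from Poisson summation. Jacobi's triple product gives

$$\mathbb E\cos(2\pi wx)=\prod_{j\ge1}\left(1-\frac{\sin^2\pi x}{\cosh^2[2\pi^2(2j-1)/\tau]}\right).$$

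Each factor is positive and nonincreasing in $\tau$. Hence $F$ decreases strictly from $F(0)=1$ to $F(\infty)=0$.

To locate $T_c$ we must also treat $\tau=\infty$ and $a=\infty$. For this we use the commutator argument of Hohenberg and of Pitaevskii and Stringari [16]. Let $a_q$ annihilate a plane wave and let $n_q=a_q^\dagger a_q$. The operator $O=a_0^\dagger a_q$ satisfies

$$[\rho_q,O]=n_q-n_0,\qquad\{O,O^\dagger\}\le N(2n_q+1).$$

The Schwarz inequality and (19) give, for every $c$ and $T$,

$$(\langle n_0\rangle-\langle n_q\rangle)^2\le2N^2q^2b_q\,(2\langle n_q\rangle+1).$$

Suppose that $\langle n_0\rangle\ge\epsilon N$. Then all but at most $2/\epsilon$ modes satisfy

$$2\langle n_q\rangle+1\ge\frac{\epsilon^2}{8q^2b_q}.$$

If $T/N\to\infty$, equation (21) makes one of the lowest modes hold more than $N$ atoms, which is impossible. If $T=O(N)$ and $a=\infty$, we use (22) and sum over $\ln^4N\le|q|\le\sqrt N$. This gives $N\ge\epsilon^2\tilde s\ln N/C$, which is again impossible. So for $c\to\infty$ and all $a,\tau\in[0,\infty]$,

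$$\langle n_0\rangle/N\longrightarrow e^{-a/2\pi}F(\tau).\tag{38}$$

Equation (38) holds along arbitrary sequences of temperatures. Together with the strict monotonicity of $F$, it determines the characteristic temperature:

$$\frac{T_c}N\longrightarrow F^{-1}\!\left(\tfrac12e^{a/2\pi}\right)\qquad\text{for }0\le a\le2\pi\ln2,\tag{39}$$

$$T_c=0\ \text{ for all large }N\qquad\text{for }2\pi\ln2<a\le\infty .\tag{40}$$

No monotonicity in $T$ is assumed at finite $N$. For $a<2\pi\ln2$, every solution of $\langle n_0\rangle=N/2$ has the asymptotics (39).

The terms $|j|\le1$ of (37) give $F(15)=0.5014$ and $F(15.1)=0.4988$; the remaining terms are below $10^{-6}$. Thus $T_c\simeq15.05\,N$ on the whole plateau $1\ll c\ll N/\ln^2N$. Beyond the plateau $T_c/N$ decreases strictly with $a$, and it reaches zero at $c\simeq(2\pi\ln2)^2N/\ln^2N$.

### B. $T_c$ for the ideal gas

For $c=0$ the occupations $n_q$ with $q\ne0$ are independent geometric variables, conditioned on $\sum_{q\ne0}n_q\le N$. The canonical ideal gas on a ring is treated in detail in [17]; here we need only a bound.

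Before conditioning, $\sum_{q\ne0}n_q/T$ converges to a variable with Laplace transform

$$\prod_{q\ne0}\left(1+\frac z{q^2}\right)^{-1}=\frac z{4\sinh^2(\sqrt z/2)} .$$

Its distribution function has Laplace transform $\sum_{j\ge1}je^{-j\sqrt z}$, and is therefore

$$G(x)=\frac1{2\sqrt\pi\,x^{3/2}}\sum_{j\ge1}j^2e^{-j^2/4x}.$$

For $0<\tau<\infty$ the limiting condensate fraction is $\int_0^xG\,/\,[xG(x)]$ at $x=1/\tau$. We have

$$\int_0^xG=\sum_{j\ge1}j\,\mathrm{erfc}\frac j{2\sqrt x}<2\sqrt{x/\pi}\sum_{j\ge1}e^{-j^2/4x}\le4x^2G(x).$$

The fraction is thus smaller than $4/\tau$. The case $\tau=\infty$ was excluded in the previous subsection for every $c$. Hence

$$\limsup_{N\to\infty}T_c/N\le8\qquad(c=0).\tag{41}$$

By (39)–(41), repulsion first raises the characteristic temperature by a factor greater than $15/8$ and then lowers it to zero. For two atoms a maximum of this kind was found in the zero-momentum ensemble [1]. For many atoms the rise and fall occur with the total momentum unrestricted.

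## VII. Conclusions

We have obtained the limiting distribution of the condensate number, the single-particle density matrix and the characteristic temperature of the Lieb model for all couplings $c\to\infty$. Thermal fluctuations make the condensate fraction a random variable governed by the phase (4). Quantum fluctuations multiply it by the deterministic factor $e^{-a/2\pi}$. The Bethe ansatz enters only through the energy bounds of section III A, and no form factors are needed.

The argument gives no rate of convergence and does not treat the harmonic trap. It also leaves out bounded nonzero $c$, where the bound (13) on the thermal energy is no longer small compared with $Ns$. The rise of $T_c$ from (41) to the plateau is therefore established, but its shape is not determined here.
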